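\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Off-shell $W$ pair production with anomalous couplings:\\
Analytic QCD corrections to the {\tt CC11} process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The dependence of $\dd\sigma/\dd s_1\dd s_2\dd\cos\theta$ for
$e^+e^-\to l\nu+\mbox{hadrons}$ on the triple gauge boson couplings is derived
in closed form at next-to-leading order in QCD, including the singly resonant
background. All fourteen complex form factors and longitudinal beam
polarization are allowed. The part of the background that interferes with the
signal is exactly a shift of these form factors, and conformal symmetry fixes
its QCD correction. The interference splits into three terms, which receive the
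factors $1+\alpha_s/\pi$, $1-\alpha_s/\pi$ and $1$ at every energy, angle and
pair of invariant masses. The only $O(\alpha_s)$ term left undetermined is
independent of the triple couplings, has no resonance in the hadronic mass, and
is a polynomial of second degree in $\cos\theta$.
\end{abstract}

\section{Introduction}

The $\gamma WW$ and $ZWW$ vertices are measured at $e^+e^-$ colliders in
\begin{equation}
e^+e^-\to(W^-W^+)\to d_1\bar u_1\,u_2\bar d_2 ,
\label{process}
\end{equation}
where $(u_i,d_i)$ are weak doublets of leptons or quarks. Lorentz invariance
allows seven form factors for each vertex \cite{GG,HPZH}. The three doubly
resonant diagrams, the {\tt CC03} signal, were integrated analytically in
\cite{Muta}. If the two doublets are different and neither is the electron
doublet, the only other tree diagrams are singly resonant, and there are at most
eight of them. This is the {\tt CC11} class. Its invariant mass distribution was
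found in \cite{Bardin}.

Biebel and Riemann \cite{BR} added the production angle and six
$\cal CP$ conserving anomalous couplings. Their formulae hold for unpolarized
beams and at lowest order in the hard process. We know of no analytic
treatment of the background that goes beyond this order.

Numerical calculations have gone further. Tree level studies with anomalous
couplings and background may be found in \cite{BvS,SS}. In the standard model,
the $O(\alpha_s)$ corrections to (\ref{process}) were integrated by Monte Carlo
in \cite{MPP}, and the electroweak one-loop corrections in \cite{DDRW}.
Numerical QCD calculations of this type have since been automated \cite{MG}.
Mixed QCD--electroweak corrections are known for stable $W$ bosons \cite{Li}.
In analytic formulae, QCD is represented by a factor $1+\alpha_s/\pi$ for each
quark pair. This ``naive'' factor is exact for the inclusive {\tt CC03}
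cross-section \cite{MPP}, but nothing justifies it for the background.

In this article we determine the exact $O(\alpha_s)$ correction to every term
of the angular distribution that contains a signal diagram. This gives the
whole dependence on the most general triple boson vertices. The result is a sum
of nine squared amplitudes and a remainder free of triple couplings. It
contains only the two logarithms present at Born level.

The calculation rests on the fact that the signal--background interference is a
cut of a three-current correlator. At lowest order, such cuts are familiar from
the fermion-loop treatment of the $W$ width \cite{FL}. The conformal structure
of the correlator was established in \cite{Schreier,BJ,FGJR}. Fixing its
constants in a convenient limit is Crewther's idea \cite{Crewther}. The limit
we use is the charge flux of \cite{HM}, which was computed in QCD in \cite{RS}
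and related to anomalies in $Z$ decay in \cite{ZLMCL}. What is new here is the
application of these results to (\ref{process}) and the cross-section that
follows.

Section~\ref{sec:ang} states the result and derives it at Born level.
Section~\ref{sec:qcd} supplies the QCD corrections and section~\ref{sec:ano}
the anomalous couplings. The appendices contain the spinor algebra, the
remaining integrals and a comparison with \cite{BR}.

\section{The Angular Distribution}
\label{sec:ang}

\subsection{Notation and result}

Let $k_1$ and $k_2$ be the total momenta of the negatively and positively
charged systems, gluons included. Put $q=k_1+k_2$, $s=q^2$, $s_i=k_i^2$, and
let $\theta$ be the angle between the electron and $\vec k_1$ in the
center-of-mass frame. In the semi-leptonic channels these variables need no jet
definition. For four quarks we assign a gluon to the line that emitted it; the
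integrated cross-section does not depend on this assignment.

Fermions are massless, quark mixing is neglected, and the electroweak
interaction is treated at lowest order with constant widths. We use
\begin{gather}
w_0=s-s_1-s_2,\qquad w_{1,2}=s\pm(s_1-s_2),\qquad \Sigma=s+s_1+s_2,
\nonumber\\
\lambda=\Lambda^2=w_0^2-4s_1s_2,\qquad
t_\nu=\tfrac12(w_0-\Lambda\cos\theta),
\\
D_V(s)=s-M_V^2+iM_V\Gamma_V,\qquad D_i=D_W(s_i).
\nonumber
\end{gather}
The chiral couplings are $\kappa^\gamma_f=eQ_f$ and
$\kappa^Z_f=(g/c_W)(I_3^f-Q_fs_W^2)$, and the standard triple couplings are
$g_\gamma=e$, $g_Z=gc_W$. For an electron of helicity $h/2$, $h=\pm1$, and
for the left-handed members of a final state doublet, we define
\begin{equation}
\chi_V=\frac{\kappa^V_{e,h}}{D_V(s)},\qquad
C_{u,d}=\sum_{V=\gamma,Z}\chi_V\kappa^V_{u,d},\qquad C_\pm=C_u\pm C_d .
\end{equation}
Note that $C_-=\sum_V\chi_Vg_V$ for every doublet. The angular functions and
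the Breit--Wigner densities are
\begin{equation}
d_\pm=-\frac{\cos\theta\pm h}{2},\qquad d_0=\frac{\sin\theta}{\sqrt2},\qquad
\rho_i=\frac{g^2N_i\,s_i\,(1+a_i)}{48\pi^2|D_i|^2}.
\end{equation}
Here $N_i=1$, $a_i=0$ for leptons and $N_i=3$, $a_i=a\equiv\alpha_s/\pi$ for
quarks.

With longitudinal polarizations $\xi_\mp$ of the $e^\mp$ beams, the
cross-section through $O(\alpha_s)$ is
\begin{multline}
\frac{\dd\sigma}{\dd s_1\dd s_2\dd\cos\theta}
=\frac{\Lambda\,\rho_1\rho_2}{64\pi s}\sum_{h}(1+h\xi_-)(1-h\xi_+)
\\
\times\Bigl\{\sum_{m_1,m_2}|M_{m_1m_2}|^2
+\sum_{i=1,2}|D_i|^2\sum_{m}d_m^2\,R^{(i)}_m\Bigr\}.
\label{main}
\end{multline}
The indices $m_1,m_2,m=0,\pm1$ are spin projections on the direction of
$\vec k_1$. Seven of the nine amplitudes have $|m_1+m_2|\le1$:
\begin{equation}
M_{m_1m_2}=n\,d_{m_1+m_2}\Bigl[\delta_{h,-}\frac{g^2\tau}{4t_\nu}
+\sum_V\chi_Vz^V+D_1P^{(1)}+D_2P^{(2)}\Bigr].
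\label{M}
\end{equation}
The other two are
\begin{equation}
M_{\pm\pm}=-\delta_{h,-}\,\frac{g^2\sqrt s\,d_0d_\pm}{2t_\nu}.
\label{Mpp}
\end{equation}
We suppress the labels $m_1m_2$ where no confusion can arise. In the standard
model $z^V=g_V\Lambda$; the general case is given in (\ref{z}). The background
of doublet 1 enters through
\begin{equation}
P^{(1)}=C_-\Lambda\Bigl[\tfrac23K+(1-2a_1)\,E\Bigr]+(1-a_1)\,C_+A ,
\label{P}
\end{equation}
with
\begin{gather}
E=\bigl(1-\tfrac32m_1^2\bigr)\bigl(\tfrac13K+rH\bigr),
\label{E}\\
K=\frac{3\,(w_2+2ss_2{\cal L})}{2\lambda},\qquad
H=\frac{w_2K-1}{\lambda},\qquad
{\cal L}=\frac1\Lambda\ln\frac{w_2-\Lambda}{w_2+\Lambda}.
\label{KH}
\end{gather}
The entries $n$, $\tau$, $r$ and $A$ are listed in table~\ref{tab}. The
remainder $R^{(1)}_m$ depends neither on $\theta$ nor on the triple couplings.
Its lowest order value is (\ref{R}). For quarks it has an $O(\alpha_s)$
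correction, which we do not determine.

The functions $P^{(2)}$ and $R^{(2)}_m$ follow from $P^{(1)}$ and $R^{(1)}_m$
by $s_1\leftrightarrow s_2$ and $m_1\leftrightarrow m_2$, with the couplings
and the $a_i$ of doublet 2.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m_1,m_2$ & $n$ & $\tau$ & $r$ & $o$ & $A$\\
\hline
$0,\pm$ & $1/\sqrt{s_1}$ & $\Lambda-w_1\cos\theta\mp2s_1$ & $s_1$
 & $\pm(s-s_2)$ & $\pm(s-s_2)K$\\
$\pm,0$ & $1/\sqrt{s_2}$ & $\Lambda-w_2\cos\theta\mp2s_2$ & $-w_0$
 & $\mp2s_2$ & $\pm[(s-s_1)K-\frac32]$\\
$\pm,\mp$ & $-1/\sqrt s$ & $\Lambda-s\cos\theta\pm(s_1-s_2)$ & $w_1$
 & $\mp2s$ & $\pm[(s_2-s_1)K-\frac32]$\\
$0,0$ & $\frac{\Sigma}{2\sqrt{ss_1s_2}}$
 & $\Lambda-\frac{w_1w_2}{\Sigma}\cos\theta$ & $-\frac{w_0w_1}{\Sigma}$
 & $0$ & $0$\\
\hline
\end{tabular}
\caption{\it Kinematical entries of the seven amplitudes (\ref{M}). The column
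$o$ is used in (\ref{beta}).}
\label{tab}
\end{table}

\subsection{The {\tt CC03} process}

Let $\ell$ be the electron current and $j_i$ the left-handed charged current of
system $i$. Apart from a phase and the factor $g^2/(2D_1D_2)$, the amplitude of
(\ref{process}) is
\begin{equation}
{\cal A}=\delta_{h,-}\frac{g^2}{2}\,T-\sum_V\chi_V{\cal V}^V
+D_1B_1(\ell,j_2)+D_2B_2(\ell,j_1).
\label{amp}
\end{equation}
The first two terms are the signal. With beam momenta $l,l'$ and
$k=k_1-k_2$,
\begin{align}
T&=\bar v(l')\,\slashed{j}_2\frac{\slashed{l}-\slashed{k}_1}{(l-k_1)^2}
\slashed{j}_1P_Lu(l),
\label{T}\\
{\cal V}^V&=g_V\bigl[(j_1j_2)(\ell k)+2(j_1q)(\ell j_2)
-2(j_2q)(\ell j_1)\bigr].
\label{V}
\end{align}
All three currents are conserved. In terms of the polarization vectors of
appendix~\ref{app:spin},
\begin{equation}
\ell=\sqrt{2s}\sum_md_m\eps_m(q),\qquad
j_i=-\sum_{m}\eps^*_{m}(k_i)J_i(m),\qquad J_i(m)=\eps_m(k_i)\cdot j_i .
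\label{expand}
\end{equation}
The signal then takes the form
$\sqrt{2s}\sum M_{m_1m_2}J_1(m_1)J_2(m_2)$. Appendix~\ref{app:spin} shows that
the coefficients are (\ref{Mpp}) and the first two terms of (\ref{M}).

\subsection{Contributions from background diagrams}

In $B_1$ the neutral boson couples to the fermion line of doublet 1, which
emits the $W^+$. At Born level, with fermion momentum $p$ and antifermion
momentum $p'$,
\begin{equation}
B_1(\ell,j_2)=\bar u(p)\left[
C_u\frac{\slashed{j}_2(\slashed{p}+\slashed{k}_2)\slashed{\ell}}{(p+k_2)^2}
-C_d\frac{\slashed{\ell}(\slashed{p}'+\slashed{k}_2)\slashed{j}_2}{(p'+k_2)^2}
\right]P_Lv(p').
\label{B}
\end{equation}
For $B_2$ one exchanges $1\leftrightarrow2$ and $u\leftrightarrow d$.

The relative signs in (\ref{amp}) may be checked with two Ward identities. For
$\ell\to q$ one has ${\cal V}^V\to g_V(s_1-s_2)(j_1j_2)$ and
$B_{1,2}\to\pm C_-(j_1j_2)$, so the $s$-channel terms cancel. For massless
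bosons, $h=-1$, $s_2=0$ and $j_2\to k_2$, the amplitude becomes
$(\ell j_1)[g^2/2+C_-(w_0+s_1)]$. This vanishes because then $C_-=-g^2/(2s)$.

\subsubsection{Splitting of the background}
\label{sec:split}

Let ${\cal H}_i$ be the space of final states of system $i$ with total momentum
$k_i$. Its scalar product is the sum over states, including the phase space
integration. At fixed $k_1$ and $k_2$ the amplitude is a vector in
${\cal H}_1\otimes{\cal H}_2$.

A single gluon exchanged between two colour singlet lines does not contribute
to the cross-section. Therefore (\ref{amp}) holds through $O(\alpha_s)$, with
$j_i$ the matrix element of one current between the vacuum and the final state,
and $B_i$ that of a time-ordered product of two currents.

By rotational invariance, the three vectors $J_i(m)\in{\cal H}_i$ are
orthogonal and have the same norm. The squared norm is proportional to the
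decay rate of a $W$ of mass $\sqrt{s_i}$ and carries the QCD factor $1+a_i$.
Together with the coupling and the propagator it gives $\rho_i$.

The vector $B_1(m,m_2)\equiv B_1(\eps_m(q),-\eps^*_{m_2}(k_2))$ has spin
projection $m_1=m-m_2$. We \emph{define} $P^{(1)}$ by
\begin{equation}
B_1(m,m_2)=n\,P^{(1)}J_1(m_1)+B_1^\perp(m,m_2),
\label{split}
\end{equation}
where $B_1^\perp$ is orthogonal to all three $J_1$. The first term is absent
for $|m_1|=2$. The vector $B_2$ is split in the same way.

The amplitude is now a sum of three mutually orthogonal vectors, of the types
$J_1\otimes J_2$, $B_1^\perp\otimes J_2$ and $J_1\otimes B_2^\perp$. The signal
lies entirely in the first. Vectors $B_1^\perp$ with equal $m_2$ and different
$m$ are orthogonal too, since their spin projections differ. Multiplying the
squared norm by the two-body factor $\Lambda/(32\pi s^2)$ and by the beam
weights $(1+h\xi_-)(1-h\xi_+)/4$, we obtain (\ref{main}) with
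\begin{equation}
R^{(1)}_m=\sum_{m_2}\|B_1^\perp(m,m_2)\|^2\big/\|J_1\|^2 .
\end{equation}
It remains to prove that the coefficient in (\ref{split}) is (\ref{P}).

\subsubsection{Background--signal interference}

Let $\zeta$ be the cosine of the polar angle of the antifermion in the rest
frame of $k_1$. Then $2(p+k_2)^2=\Delta(\zeta)\equiv w_2-\Lambda\zeta>0$.
For $|m_1|\le1$, appendix~\ref{app:spin} gives at Born level
\begin{gather}
B_1(m,m_2)=\bigl[C_u\beta_{m_1m_2}(\zeta)
-C_d\beta_{-m_1,-m_2}(-\zeta)\bigr]J_1(m_1),
\nonumber\\
\beta_{m_1m_2}(\zeta)=n\,\frac{\Lambda+r\zeta+o}{\Delta(\zeta)} .
\label{beta}
\end{gather}
The projection on $J_1(m_1)$ is the average over $-1\le\zeta\le1$ with the
normalized weight $|J_1(m_1)|^2$:
\begin{equation}
\mu_0=\tfrac34(1-\zeta^2),\qquad \mu_\pm=\tfrac38(1\pm\zeta)^2 .
\end{equation}
Only two integrals are needed, and they give the functions (\ref{KH}):
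\begin{equation}
\int\dd\zeta\,\frac{\mu_0}{\Delta}=K,\qquad
\int\dd\zeta\,\frac{\mu_0\,\zeta}{\Delta}=\Lambda H .
\label{ints}
\end{equation}

For $m_1=0$ the average of $\beta/n$ is $\Lambda(K+rH)+oK$. For $m_1=\pm1$ the
table shows that $o=-m_1(w_2+r)$, so that
\begin{equation}
\frac\beta n=-m_1+\frac{(\Lambda-m_1r)(1-m_1\zeta)}{\Delta}.
\label{betapm}
\end{equation}
Its average is
\begin{equation}
-m_1+\tfrac12(\Lambda-m_1r)(K+m_1\Lambda H)
=\tfrac12\Lambda(K-rH)+\tfrac12m_1\bigl[(w_2-r)K-3\bigr].
\end{equation}
In both cases the result is $\Lambda(\frac23K+E)+A$. Under reversal of both
spin projections $E$ is even and $A$ is odd, and
$\mu_{m}(-\zeta)=\mu_{-m}(\zeta)$. Hence
\begin{equation}
P^{(1)}_{\rm Born}=C_-\Lambda\bigl(\tfrac23K+E\bigr)+C_+A .
\label{PBorn}
\end{equation}

For doublet 2 we rotate the frame by $\pi$ about the 1-axis. This reverses the
spin projections, and so the sign of $A$. It also gives an overall minus sign,
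because an odd number of the three polarization vectors is longitudinal.
Finally, $u\leftrightarrow d$ reverses the sign of $C_-$. The three signs
compensate, which proves the rule for $P^{(2)}$ stated above.

\subsubsection{Pure background}

At Born level the remainder is the squared norm of $B_1$ minus that of its
projection:
\begin{equation}
R^{(1)}_m=|C_u|^2U_m+|C_d|^2U_{-m}-2\,\mathrm{Re}(C_uC_d^*)\,X_m
-\sum_{m_1+m_2=m}n^2\bigl|P^{(1)}_{\rm Born}\bigr|^2 .
\label{R}
\end{equation}
With $G=-(1+\frac12w_2{\cal L})/\lambda$, the integrals of
appendix~\ref{app:pure} are
\begin{align}
U_\pm&=\frac1{s_2}+\frac{3G}{s_1}(w_0\pm\Lambda)^2, &
U_0&=\frac{w_1^2}{4ss_1s_2}+\frac3s-24s_2G,
\label{U}\\
X_\pm&=\frac1{s_2}-12sG-\frac{4(s+s_2)K}{w_2}, &
X_0&=U_0-\frac{8(s+s_2)K}{w_2}.
\label{X}
\end{align}
The interference between the backgrounds of different doublets needs no
separate calculation. It is the product of $P^{(1)}$ and $P^{(2)}$ contained in
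$|M_{m_1m_2}|^2$.

\section{QCD Corrections}
\label{sec:qcd}

\subsection{The three-current correlator}

Let system 1 be hadronic. The coefficient in (\ref{split}) is
$\langle J_1,B_1\rangle/\|J_1\|^2$. By completeness of the hadronic states, its
numerator is a component of the Fourier transform of
\begin{equation}
W=\langle0|\,{\cal J}^\dagger_\alpha(x_1)\;
{\rm T}\{{\cal J}_\beta(x_2)\,{\cal N}_\mu(x_3)\}\,|0\rangle .
\label{W}
\end{equation}
Here $\cal J$ is the charged and $\cal N$ the neutral quark current. Real and
virtual gluons are both included in $W$.

Through $O(\alpha_s)$ all three currents lie on one quark loop. Chirality is
conserved along it, so only the left-handed part of $\cal N$ contributes, with
flavour matrix ${\rm diag}(C_u,C_d)$. By charge conjugation, the parity even
part of the loop multiplies the antisymmetric flavour trace, which is
proportional to $C_-$. The parity odd part multiplies the symmetric trace,
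proportional to $C_+$. At separated points these two parts are fixed multiples
of the $VVV$ and $VVA$ correlators.

We use the following published results for massless quarks.
\begin{enumerate}
\item[(i)] At separated points, a conformally covariant correlator of three
conserved vector currents with antisymmetric flavour factor is a linear
combination of two fixed tensors (\cite{Schreier}; eq.~(1.7) of \cite{FGJR}).
A free scalar loop and a free fermion loop give independent combinations
(eqs.~(3.5) and (3.10) of \cite{FGJR}).
\item[(ii)] The two-loop correlator, with one massless Abelian vector boson
exchanged, is again of this form (\cite{BJ}; see section~I of \cite{FGJR}).
The reason is that the subdivergences cancel and the coupling does not yet run.
At this order QCD differs only by the colour factor $C_F=4/3$.
\item[(iii)] With currents normalized by their Ward identities, the $VVA$
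correlator has no $O(\alpha_s)$ correction. This follows from the uniqueness of
its conformal structure \cite{Schreier} and the Adler--Bardeen theorem
\cite{AB}. It was confirmed for arbitrary momenta by a two-loop calculation
\cite{JT}.
\end{enumerate}
Identities between Euclidean correlators continue analytically to every
operator ordering. Thus, through $O(\alpha_s)$,
\begin{equation}
W=\nu_F\,W_F^{\rm even}+\nu_S\,W_S+W_F^{\rm odd},
\label{decomp}
\end{equation}
where $\nu_F$ and $\nu_S$ are constants. $W_F$ is the free quark correlator.
$W_S$ is that of a free massless scalar doublet, scaled so that the current
two-point function equals that of the free quarks.

Before taking the Fourier transform of (\ref{decomp}) we must exclude contact
terms. In (\ref{W}) they can arise only in the time-ordered product, at
$x_2=x_3$. The currents have dimension three, so such a term is a delta function
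times a gauge invariant, charged local operator of dimension at most two.
Neither QCD nor the free quark theory has such an operator. In the scalar theory
the only one is the seagull $\phi^\dagger\phi$. It has spin zero and no overlap
with a conserved current. Equation (\ref{decomp}) therefore holds for the
projections (\ref{split}) at all $s$, $s_1$ and $s_2$.

\subsection{The scalar contribution}

For scalars the current is $j_1=p-p'$, so that
\begin{equation}
J_1(0)=\sqrt{s_1}\,\zeta,\qquad
J_1(\pm)=-\sqrt{s_1(1-\zeta^2)/2}\;e^{\pm i\varphi}.
\end{equation}
The analogue of (\ref{B}) is
\begin{equation}
B_S=-C_u\frac{4(j_2p)(\ell p')}{(p+k_2)^2}
-C_d\frac{4(j_2p')(\ell p)}{(p'+k_2)^2}-C_+(\ell j_2).
\end{equation}
For $\ell\to q$ it becomes $C_-(j_1j_2)$, so it is normalized like (\ref{B}).
The part proportional to $C_+$ is even under $p\leftrightarrow p'$, while $j_1$
is odd. It is therefore enough to project the first term, with $C_u$ replaced
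by $C_-$.

The two factors in its numerator are
\begin{align}
-2\eps_0(q)\cdot p'&=\frac{\Lambda+w_1\zeta}{2\sqrt s},&
-2\eps_\pm\cdot p'&=J_1(\pm),
\nonumber\\
-2\eps_0(k_2)\cdot p&=\frac{\Lambda-w_0\zeta}{2\sqrt{s_2}},&
-2\eps^*_\pm\cdot p&=-J_1(\mp).
\end{align}
For $m_1=\pm1$ the term is $C_-nJ_1(m_1)(\Lambda+r\zeta)/\Delta$. The weight is
now $\mu_0$, and the projection is $C_-n\Lambda(K+rH)$.

For $m_1=0$ the term is $-C_-\sqrt{s_1}\,nr(1-\zeta^2)/\Delta$ plus a constant.
When $m_2=0$ this follows from
\begin{equation}
(\Lambda-w_0\zeta)(\Lambda+w_1\zeta)=w_0w_1(1-\zeta^2)-2s_1\Delta .
\end{equation}
We project by integrating with $3\zeta/(2\sqrt{s_1})$. The constant drops out
and the result is $-2C_-n\Lambda rH$. By (\ref{E}), the two cases combine to
\begin{equation}
P_S=C_-\Lambda\bigl(\tfrac23K-2E\bigr).
\label{PS}
\end{equation}

\subsection{The two constants}

Consider the state created at rest by the $W^+$ current with a real
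polarization vector $\vec e$, and measure the flux of weak isospin $I_3$ in a
direction $\vec v$. This flux is linear in the three-current Wightman function
\cite{HM}. The parity odd part does not contribute, because $I_3$ is traceless.

Free fermions are distributed as $1-(\vec v\cdot\vec e)^2$ and free scalars as
$(\vec v\cdot\vec e)^2$. In units of the Born rate, the flux is therefore
\begin{equation}
\Phi(\vec v)=\frac{3\nu_F}{8\pi}\bigl[1-(\vec v\cdot\vec e)^2\bigr]
+\frac{3\nu_S}{4\pi}(\vec v\cdot\vec e)^2 .
\end{equation}
Every final state has $I_3=1$. The integrated flux is thus the total rate, and
$\nu_F+\nu_S=1+a$.

At $\vec v=\vec e$ the two-parton states do not contribute, since the virtual
correction is proportional to the Born amplitude. The three-parton rate
\cite{EGR}, per normalized measure of event orientations, is
\begin{equation}
\frac{C_F\alpha_s}{2\pi}\,\frac32\,
\frac{y_1^2[1-(\vec v_1\cdot\vec e)^2]+y_2^2[1-(\vec v_2\cdot\vec e)^2]}
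{(1-y_1)(1-y_2)}\,\dd y_1\dd y_2 .
\end{equation}
Here $y_{1,2}$ and $\vec v_{1,2}$ are the energy fractions and directions of
quark and antiquark. Each carries $I_3=\frac12$, and they contribute equally.
For $\vec v_1=\vec e$ the numerator is $4(1-y_1)(1-y_2)(y_1+y_2-1)/y_1^2$. Hence
\begin{equation}
\nu_S=\frac{C_F\alpha_s}{2\pi}\int_0^1\!\dd y_1\int_{1-y_1}^1\!\!\dd y_2\,
\frac{2(y_1+y_2-1)}{y_1^2}=\frac23\,a,\qquad \nu_F=1+\frac13\,a .
\label{nu}
\end{equation}
These values reproduce the isospin flux in table~I of \cite{RS}.

Inserting (\ref{PBorn}), (\ref{PS}) and (\ref{nu}) in (\ref{decomp}) gives
\begin{equation}
(1+a)\,P^{(1)}=(1+a)\,\tfrac23C_-\Lambda K+(1-a)\,C_-\Lambda E+C_+A .
\label{three}
\end{equation}
The factor on the left comes from $\|J_1\|^2$. Dividing by it proves (\ref{P}).

The signal--background interference is linear in $\rho_1P^{(1)}$, and so in
(\ref{three}). The naive QCD factor is correct only for the first term, which
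has the spin structure of the Yang--Mills vertex. The correction to the second
term has the opposite sign, and the third term is not corrected.

\subsection{Limiting cases}

For $k_1\to0$, the product of two transverse currents in (\ref{W}) is governed
by the local operator product expansion. In this limit $s_1H\ll K$, and
(\ref{P}) becomes
\begin{equation}
P^{(1)}_{0\pm}\to K\Bigl[\bigl(1-\tfrac23a\bigr)C_-\Lambda
\pm(1-a)\,C_+(s-s_2)\Bigr].
\end{equation}
The factors $1-\frac23a$ and $1-a$ are the known corrections to the unpolarized
Bjorken and the Gross--Llewellyn Smith sum rules \cite{BBDM}. Neither was used
in the derivation.

For $s_2\to0$ one has $K\to3/(2w_0)$ and $H\to1/(2w_0^2)$. Both $E$ and $A$
then vanish for $m_2=0$. The terms of (\ref{M}) that grow like $1/\sqrt{s_2}$
are thus unchanged by QCD, as the second Ward identity below (\ref{B})
requires.

\section{Anomalous Couplings}
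\label{sec:ano}

\subsection{Anomalous contributions to the {\tt CC03} process}

Following \cite{HPZH}, we replace (\ref{V}) by
\begin{align}
{\cal V}^V={}&f_1(j_1j_2)(\ell k)-\frac{f_2}{M_W^2}(\ell k)(j_1q)(j_2q)
\nonumber\\
&+(f_3+if_4)(j_1q)(\ell j_2)-(f_3-if_4)(j_2q)(\ell j_1)
\nonumber\\
&+if_5[k,\ell,j_1,j_2]-f_6[q,\ell,j_1,j_2]
-\frac{f_7}{M_W^2}(\ell k)[q,k,j_1,j_2].
\end{align}
The square bracket is the determinant of the contravariant components. The
$f_j=f_j^V$ are complex functions of $s,s_1,s_2$ and include the coupling
constant. In the standard model $f_1=g_V$, $f_3=2g_V$, and the others vanish.

With the products (\ref{products}) and (\ref{det}), the entries of (\ref{M})
are
\begin{align}
z_{0\pm}&=\tfrac12\Lambda(f_3+if_4)
\mp\tfrac12\bigl[(w_0-2s_1)f_5-iw_1f_6\bigr],
\nonumber\\
z_{\pm0}&=\tfrac12\Lambda(f_3-if_4)
\mp\tfrac12\bigl[(w_0-2s_2)f_5+iw_2f_6\bigr],
\nonumber\\
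z_{\pm\mp}&=\Lambda f_1
\mp\Bigl[(s_1-s_2)f_5+isf_6-\frac{i\lambda}{M_W^2}f_7\Bigr],
\label{z}\\
z_{00}&=\frac\Lambda\Sigma\Bigl[sf_3-w_0f_1+\frac{\lambda}{2M_W^2}f_2
+i(s_2-s_1)f_4\Bigr].
\nonumber
\end{align}
The Lagrangian used in \cite{BR} is a special case. An anomalous vertex still
couples to each final system through a single current, so sections
\ref{sec:split} and \ref{sec:qcd} apply without change.

\subsection{The background as a set of anomalous couplings}

For $\lambda>0$ the relations (\ref{z}) can be inverted. The parts even in the
spin projections give $f_3$, $f_4$, $f_1$ and then $f_2$. The odd parts of the
first two lines give $f_5$ and $f_6$, since
$(w_0-2s_1)w_2+(w_0-2s_2)w_1=2\lambda$. The third line then gives $f_7$.

The background terms in (\ref{M}) are therefore identical to a shift
$\delta f^V_j$ of the form factors, independent of the angle and of the beam
helicity. For $s_1=s_2$ the shifts of the $\cal CP$ odd form factors are
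particularly simple. There
\begin{equation}
E_{0+}-E_{+0}=\frac1{2s},\qquad A_{0+}-A_{+0}=-A_{+-}=\frac32 ,
\end{equation}
and the logarithms cancel:
\begin{equation}
\delta f_4^V=i(a_1-a_2)\,g_V\frac{D_1}{s},\qquad
\delta f_6^V=-\frac{3i}{2}(\eta^V_1-\eta^V_2)\frac{D_1}{s},\qquad
\delta f_7^V=0,
\end{equation}
with $\eta_i^V=(1-a_i)(\kappa^V_{u_i}+\kappa^V_{d_i})$. For
$l^-\bar\nu+\mbox{hadrons}$ at $s_1=s_2=M_W^2$ this gives
\begin{equation}
\delta f_4^\gamma=e\,\frac{\alpha_s}{\pi}\,\frac{M_W\Gamma_W}{s},\qquad
\delta f_6^\gamma=-e\Bigl(2-\frac{\alpha_s}{2\pi}\Bigr)\frac{M_W\Gamma_W}{s}.
\end{equation}
Both shifts change sign in the charge conjugate channel, as $\cal CP$
invariance demands. The first is absent at Born level and with the naive QCD
factor.

\subsection{Quantities that are complete at $O(\alpha_s)$}

The unknown correction to the hadronic $R_m$ drops out of the following
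quantities.

\paragraph{The coupling dependence.}
The difference of two cross-sections with different $f_j^V$ involves only the
$M_{m_1m_2}$. All terms linear and quadratic in the anomalous couplings are
therefore given by (\ref{main}). After integration, this also holds for the
total cross-section of the four-quark channel.

\paragraph{The higher angular moments.}
The $d_m^2$ are polynomials of second degree in $\cos\theta$. All Legendre
moments of order three or higher are therefore given by the $M_{m_1m_2}$ alone,
including their standard model values.

\paragraph{The coupling dependence at fixed lepton angles.}
Let system 1 be leptonic, and omit the integration over its decay angles
$\Omega$. Orthogonality in ${\cal H}_2$ alone shows that the curly bracket of
(\ref{main}) is replaced by
\begin{equation}
\frac{3\,\dd\Omega}{8\pi s_1}\sum_{m_2}\Bigl|\sum_{m_1}M_{m_1m_2}J_1(m_1)
+D_1\sum_md_mB_1^\perp(m,m_2)\Bigr|^2
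\end{equation}
plus a term proportional to $|D_2|^2$ that is free of triple couplings. The
leptonic functions are given by (\ref{split}), (\ref{beta}), (\ref{J}) and
(\ref{two}).

\section{Summary}

We have written the {\tt CC11} angular distribution as nine squared amplitudes
plus a remainder. The formula covers the most general $\gamma WW$ and $ZWW$
vertices and longitudinally polarized beams. The nine amplitudes are known
through $O(\alpha_s)$. Compared with the naive QCD prescription, the only
changes in them are the factors $1-2\alpha_s/\pi$ and $1-\alpha_s/\pi$ in
(\ref{P}). These changes are of order $\alpha_s/\pi$ times the background
interference, so they matter mainly where the background does: at high energy
and backward angles \cite{BR}, and away from the resonance.

The $O(\alpha_s)$ correction to the hadronic remainder involves a four-current
correlator and is not obtained here. Near the resonance it is of relative order
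$\alpha_s\Gamma_W^2/M_W^2$, one power of $\Gamma_W/M_W$ below the terms we have
determined. This extra suppression is lost on integrating over all invariant
masses, so the standard model total cross-section is not complete at this order.

The results are inclusive in the hadronic system and do not apply with cuts on
jets. Quark masses and electroweak loops are omitted. Initial state radiation
may be folded in as in \cite{BR}. At $O(\alpha_s^2)$ the running of the coupling
breaks conformal symmetry, and the argument for (\ref{decomp}) no longer applies.

\appendix

\section{Spinor Algebra}
\label{app:spin}

The 3-axis points along $\vec k_1$ in the center-of-mass frame. For momenta
$b,b'$ in the 0--3 plane we put $b^\pm=b^0\pm b^3$ and
\begin{equation}
\eps_\pm=\frac{(0,1,\pm i,0)}{\sqrt2},\qquad
\eps_0(b)=\frac{(b^3,0,0,b^0)}{\sqrt{b\cdot b}} .
\end{equation}
The products needed for the triple vertex are $\eps_\pm\cdot\eps_\pm^*=-1$ and
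\begin{gather}
\eps_0(q)\cdot k=-\frac{\Lambda}{\sqrt s},\qquad
\eps_0(k_1)\cdot q=\frac{\Lambda}{2\sqrt{s_1}},\qquad
\eps_0(k_2)\cdot q=-\frac{\Lambda}{2\sqrt{s_2}},
\label{products}\\
\eps_0(b)\cdot\eps_0(b')=-\frac{b\cdot b'}{\sqrt{(b\cdot b)(b'\cdot b')}},
\qquad
[b',\eps_\pm,\eps_\pm^*,\eps_0(b)]=\mp i\,\frac{b\cdot b'}{\sqrt{b\cdot b}} .
\label{det}
\end{gather}
They give $-{\cal V}^V(\eps_m,\eps^*_{m_1},\eps^*_{m_2})=nz^V$ for $m=m_1+m_2$,
and zero otherwise.

On a left-handed line, a product of slashed vectors becomes an alternating
product of the matrices $\bar b=b^0+\vec b\cdot\vec\sigma$ and
$\hat b=b^0-\vec b\cdot\vec\sigma$. With the matrix units $e_{ij}$, and for $b$
in the 0--3 plane,
\begin{equation}
\bar\eps_+=\sqrt2e_{12},\quad \bar\eps_-=\sqrt2e_{21},\quad
\bar\eps_0(b)=\frac{{\rm diag}(b^+,-b^-)}{\sqrt{b\cdot b}},\quad
\hat b={\rm diag}(b^-,b^+).
\end{equation}
We write $\omega_i=\eps^*_{m_i}(k_i)$.

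\subsection{Neutrino exchange}

Take the electron direction to be $(\sin\theta,0,\cos\theta)$. A matrix $Y$
between the left-handed beam spinors gives
\begin{equation}
\langle Y\rangle_e=-\sqrt s\Bigl[\frac{d_0}{\sqrt2}(Y_{11}-Y_{22})
+d_-Y_{12}+d_+Y_{21}\Bigr].
\end{equation}
This yields the expansion (\ref{expand}) of $\ell$ for $h=-1$. The current for
$h=+1$ is its complex conjugate. The Dirac equation reduces (\ref{T}) to
\begin{equation}
T(\omega_1,\omega_2)=-\frac1{t_\nu}\bigl\langle\bar\omega_2\,
(2l\cdot\omega_1-\hat k_1\bar\omega_1)\bigr\rangle_e .
\end{equation}
For $m_1=0,+,-$ the round bracket equals, in this order,
\begin{equation}
\frac{\Lambda-w_1\cos\theta}{2\sqrt{s_1}}-\sqrt{s_1}\,\sigma_3,\qquad
-\sqrt s\,d_0-\sqrt2k_1^+e_{21},\qquad
-\sqrt s\,d_0-\sqrt2k_1^-e_{12}.
\end{equation}
We insert
\begin{equation}
k_1^\pm=\frac{w_1\pm\Lambda}{2\sqrt s},\quad
k_2^\pm=\frac{w_2\mp\Lambda}{2\sqrt s},\quad
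k_1^\pm k_2^\mp=\frac{w_0\pm\Lambda}{2},\quad
d_0^2=(\cos\theta\pm1)d_\pm .
\end{equation}
The result is $T=\sqrt{2s}\,n\,d_{m_1+m_2}\tau/(2t_\nu)$ for the seven cases of
table~\ref{tab}, and $T=-\sqrt2\,s\,d_0d_\pm/t_\nu$ for $m_1=m_2=\pm1$.

\subsection{Background}

In the rest frame of $k_1$,
\begin{equation}
k_2^0=\frac{w_0}{2\sqrt{s_1}},\qquad q^0=\frac{w_1}{2\sqrt{s_1}},\qquad
k_2^3=q^3=-\frac{\Lambda}{2\sqrt{s_1}},\qquad
k_2^\mp q^\pm=\frac{w_2\pm\Lambda}{2}.
\end{equation}
The fermion has direction $(S\cos\varphi,S\sin\varphi,-\zeta)$, with
$S=\sqrt{1-\zeta^2}$. Up to a common phase, a matrix $Y$ between the final
spinors gives
\begin{equation}
\langle Y\rangle=\frac{\sqrt{s_1}}2\bigl[S(Y_{22}-Y_{11})
-(1+\zeta)e^{i\varphi}Y_{12}+(1-\zeta)e^{-i\varphi}Y_{21}\bigr].
\end{equation}
In particular,
\begin{equation}
J_1(0)=-\sqrt{s_1}\,S,\qquad
J_1(\pm)=\mp\sqrt{s_1/2}\,(1\pm\zeta)e^{\pm i\varphi}.
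\label{J}
\end{equation}
With $\ell\to\eps_m(q)$ and $j_2\to\omega_2$, the two numerators in (\ref{B})
become
\begin{equation}
\bigl\langle(2\omega_2\cdot p+\bar\omega_2\hat k_2)\,\bar\eps_m\bigr\rangle,
\qquad
\bigl\langle\bar\eps_m\,(2\omega_2\cdot p'+\hat k_2\bar\omega_2)\bigr\rangle .
\label{nums}
\end{equation}
For $m_2=0,+,-$ the first round bracket equals, in this order,
\begin{equation}
\sqrt{s_2}\,\sigma_3-\frac{\Lambda-w_0\zeta}{2\sqrt{s_2}},\quad
\sqrt2k_2^-e_{21}-\sqrt{\tfrac{s_1}2}\,Se^{-i\varphi},\quad
\sqrt2k_2^+e_{12}-\sqrt{\tfrac{s_1}2}\,Se^{i\varphi}.
\end{equation}
The second follows by $\zeta\to-\zeta$, $S\to-S$ and
$k_2^+\leftrightarrow k_2^-$. For $|m_1|\le1$, multiplying out the matrices
turns (\ref{nums}) into
\begin{equation}
-\tfrac12n(\Lambda+r\zeta+o)J_1(m_1),\qquad
-\tfrac12n(\Lambda-r\zeta-o)J_1(m_1).
\end{equation}
Division by $\Delta(\pm\zeta)/2$ and the minus sign in the definition of
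$B_1(m,m_2)$ give (\ref{beta}). For $|m_1|=2$ the matrix products vanish, and
\begin{equation}
B_1(\pm,\mp)=\sqrt{2s_1}\,Se^{\pm i\varphi}J_1(\pm)
\left[\frac{C_u}{\Delta(\zeta)}+\frac{C_d}{\Delta(-\zeta)}\right].
\label{two}
\end{equation}

\section{Integrals for the Pure Background}
\label{app:pure}

From (\ref{beta}) and (\ref{two}), with sums over $m_1+m_2=m$,
\begin{align}
U_m&=\int\dd\zeta\Bigl[\sum\mu_{m_1}\beta_{m_1m_2}^2
+|m|\,\frac{2s_1(1-\zeta^2)\mu_m}{\Delta^2}\Bigr],
\\
X_m&=\int\dd\zeta\Bigl[\sum\mu_{m_1}\beta_{m_1m_2}(\zeta)
\beta_{-m_1,-m_2}(-\zeta)
-|m|\,\frac{2s_1(1-\zeta^2)\mu_m}{w_2^2-\lambda\zeta^2}\Bigr].
\end{align}
After (\ref{betapm}) is used, $U_m$ requires only (\ref{ints}) and
\begin{equation}
\int\dd\zeta\,\frac{\mu_0}{\Delta^2}\,\{1,\ \zeta,\ \zeta^2\}
=\Bigl\{3G,\ \frac{3w_2G-K}{\Lambda},\ 3G-4H\Bigr\}.
\end{equation}
These follow by partial integration from
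$\int\dd\zeta\,\zeta/\Delta=2\Lambda G$ and (\ref{ints}). The relations
$w_2K=1+\lambda H=\frac32-6ss_2G$ then eliminate $K$ and $H$ and leave
(\ref{U}).

In $X_m$ only the even part of the numerator contributes. Using
$\lambda(1-\zeta^2)=(w_2^2-\lambda\zeta^2)-4ss_2$, one finds
\begin{align}
X_\pm&=\frac1{s_2}-3\int\dd\zeta\,
\frac{s(1+\zeta^2)+s_2(1-\zeta^2)}{w_2^2-\lambda\zeta^2},
\\
X_0&=\frac{w_1^2}{4ss_1s_2}+\frac3s-6\int\dd\zeta\,
\frac{s(1-\zeta^2)+s_2(1+\zeta^2)}{w_2^2-\lambda\zeta^2}.
\end{align}
The numerators $1-\zeta^2$ and $\zeta^2$ give $4K/(3w_2)$ and $2G$,
respectively. This proves (\ref{X}).

\section{Comparison with the Born Kinematical Functions}

Our $\cal L$ is ${\cal L}(s_1;s_2,s)$ of \cite{BR}. Substituting (\ref{KH}),
(\ref{U}) and (\ref{X}), we recover the following functions of that paper:
\begin{align}
{\cal G}^s&=\frac{ss_1s_2}{16}\,\lambda\sum n^2d_{m_1+m_2}^2,
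\\
{\cal G}_+^{su_1}-h\,{\cal G}_-^{su_1}&=-\frac{ss_1s_2}{8}\,\Lambda
\sum n^2d_{m_1+m_2}^2\Bigl[\Lambda\bigl(\tfrac23K+E\bigr)+A\Bigr],
\label{c2}\\
{\cal G}_+^{u_1u_1}-h\,{\cal G}_-^{u_1u_1}&=\frac{ss_1s_2}{8}\sum_md_m^2U_m,
\label{c3}\\
{\cal G}_{422}(s_1;s_2,s)&=\frac{s_1}{6}\sum_m(U_m-X_m).
\end{align}
The unlabelled sums run over the seven cases of table~\ref{tab}.

This comparison tests the kinematical functions, but not the constants in front
of them. Read literally, the coefficient functions printed in \cite{BR} weight
(\ref{c2}) and (\ref{c3}) by $-\frac12$ and $\frac12$ relative to (\ref{main}).
Our signs and weights are those required by the Ward identities below
(\ref{B}).

\begin{thebibliography}{99}
\small
\bibitem{GG} K.~J.~F.~Gaemers and G.~J.~Gounaris, {\em Z. Phys.} {\bf C1}
(1979) 259.
\bibitem{HPZH} K.~Hagiwara, R.~D.~Peccei, D.~Zeppenfeld, and K.~Hikasa,
{\em Nucl. Phys.} {\bf B282} (1987) 253.
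\bibitem{Muta} T.~Muta, R.~Najima, and S.~Wakaizumi, {\em Mod. Phys. Lett.}
{\bf A1} (1986) 203.
\bibitem{Bardin} D.~Bardin and T.~Riemann, {\em Nucl. Phys.} {\bf B462}
(1996) 3.
\bibitem{BR} J.~Biebel and T.~Riemann, ``Off-shell $W$ pair production with
anomalous couplings: The {\tt CC11} process'', DESY 98-047, hep-ph/9805355.
\bibitem{BvS} F.~A.~Berends and A.~I.~van Sighem, {\em Nucl. Phys.} {\bf B454}
(1995) 467.
\bibitem{SS} A.~Subba and R.~K.~Singh, arXiv:2407.01322.
\bibitem{MPP} E.~Maina, R.~Pittau, and M.~Pizzio, {\em Phys. Lett.} {\bf B393}
(1997) 445; hep-ph/9709454; hep-ph/9710375.
\bibitem{DDRW} A.~Denner, S.~Dittmaier, M.~Roth, and L.~H.~Wieders,
hep-ph/0502063; hep-ph/0505042.
\bibitem{MG} J.~Alwall {\em et al.}, {\em JHEP} {\bf 07} (2014) 079.
\bibitem{Li} Z.~Li {\em et al.}, ``Mixed QCD-EW corrections to $W$-pair
production at electron-positron colliders'', arXiv:2401.01323.
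\bibitem{FL} E.~N.~Argyres {\em et al.}, {\em Phys. Lett.} {\bf B358} (1995)
339; W.~Beenakker {\em et al.}, {\em Nucl. Phys.} {\bf B500} (1997) 255.
\bibitem{Schreier} E.~J.~Schreier, {\em Phys. Rev.} {\bf D3} (1971) 980.
\bibitem{BJ} M.~Baker and K.~Johnson, {\em Physica} {\bf A96} (1979) 120.
\bibitem{FGJR} D.~Z.~Freedman, G.~Grignani, K.~Johnson, and N.~Rius,
``Conformal symmetry and differential regularization of the three-gluon
vertex'', hep-th/9204004.
\bibitem{Crewther} R.~J.~Crewther, {\em Phys. Rev. Lett.} {\bf 28} (1972) 1421.
\bibitem{HM} D.~M.~Hofman and J.~Maldacena, {\em JHEP} {\bf 05} (2008) 012.
\bibitem{RS} M.~Riembau and M.~Son, ``One-point correlators of conserved and
non-conserved charges in QCD'', arXiv:2407.12082.
\bibitem{ZLMCL} J.~Zhang, K.~Lee, I.~Moult, Y.~Chen, and Y.-J.~Lee,
arXiv:2608.14779.
\bibitem{AB} S.~L.~Adler and W.~A.~Bardeen, {\em Phys. Rev.} {\bf 182} (1969)
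1517.
\bibitem{JT} F.~Jegerlehner and O.~V.~Tarasov, ``Explicit results for the
anomalous three point function and non-renormalization theorems'',
hep-ph/0510308.
\bibitem{EGR} J.~Ellis, M.~K.~Gaillard, and G.~G.~Ross, {\em Nucl. Phys.}
{\bf B111} (1976) 253; E: ibid., {\bf B130} (1977) 516.
\bibitem{BBDM} W.~A.~Bardeen, A.~J.~Buras, D.~W.~Duke, and T.~Muta,
{\em Phys. Rev.} {\bf D18} (1978) 3998.
\end{thebibliography}

\end{document}
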